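\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\CA}{\mathcal{C}}
\newcommand{\GA}{\mathcal{G}}
\newcommand{\HA}{\mathcal{H}}
\newcommand{\BA}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}

\title{The profinite completions of an arbitrary graph of groups}
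\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\GA,\G)$ be any graph of groups, with fundamental group $G$. We construct a profinite graph of groups over the Stone--\v Cech compactification $\beta\G$ whose fundamental group is the pro-$\CA$ completion of $G$ and whose standard tree is the universal equivariant completion of the Bass--Serre tree. This removes the hypotheses from a theorem of Aguiar and Zalesskii. We determine exactly which compactifications of $\G$ can replace $\beta\G$; the answer does not depend on the groups. For graphs of finite groups we give a necessary and sufficient condition for the existence of a completion by finite groups. The condition can fail, so in this form a question of Ribes has a negative answer. For a reduced splitting of a virtually free group the completion by finite groups exists and is unique. We give applications to normalisers and to conjugacy of subgroups.
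\end{abstract}

\section{Introduction}

When a group $G$ is the fundamental group of a finite graph of groups, its profinite completion splits over the same graph: one replaces each vertex and edge group by its closure. The completion then acts on a profinite tree, and properties of $G$ can be read from this action. Many applications of the profinite Bass--Serre theory of Gildenhuys, Melnikov, Ribes and Zalesskii start in this way; see the monograph \cite{Ribes}. For an infinite graph the recipe breaks down, because the graph itself must be compactified and groups must be attached to the new vertices and edges. Ribes asked whether this can be done for graphs of finite groups \cite[Open Question 6.7.1]{Ribes}, and Aguiar and Zalesskii took up the question in \cite{AZ}.

To state the problem, fix a non-trivial class $\CA$ of finite groups closed under subgroups, quotients and extensions, and write $\wh G$ for the pro-$\CA$ completion of $G$. Let $(\GA,\G)$ be a graph of groups with fundamental group $G$ and standard tree $T$, and let $\D$ be a profinite graph containing $\G$ as a dense subgraph. A \emph{completion of $(\GA,\G)$ over $\D$} is an injective profinite graph of pro-$\CA$ groups $(\HA,\D)$, together with an identification $\Pi_1^{\CA}(\HA,\D)=\wh G$ and a $G$-equivariant morphism $\varphi$ from $T$ to the standard pro-$\CA$ tree $S$ of $(\HA,\D)$, such that
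\begin{itemize}
\item $\varphi$ induces the inclusion $\G\to\D$ on the quotient graphs;
\item for each $s\in T$, the stabiliser of $\varphi(s)$ in $\wh G$ is the closure $\ol{G_s}$.
\end{itemize}
In particular $\HA(m)\cong\ol{\GA(m)}$ for $m\in\G$. Moreover $\varphi(T)$ is dense in $S$, since its closure is $\wh G$-invariant and projects onto $\D$.

In \cite[Theorem 3]{AZ} a completion is sought for a reduced graph of groups with $G$ residually $\CA$, and $\varphi$ is stated to be injective when all vertex and edge groups are closed in $G$. For infinite graphs, being reduced is a real restriction: a countably infinite locally finite group is the fundamental group of a ray of finite groups, but of no reduced graph of finite groups. Our first theorem has no hypotheses and gives a canonical completion.

\begin{theorem}\label{A}
Let $(\GA,\G)$ be an arbitrary graph of groups, with fundamental group $G$ and standard tree $T$.
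\begin{enumerate}[(a)]
\item There is a completion $(\wh\GA,\beta\G)$ over the Stone--\v Cech compactification of $\G$.
\item Its standard tree $\wh T$ is universal: every $G$-equivariant map from $T$ to a profinite $\wh G$-space extends uniquely to a continuous equivariant map on $\wh T$. In particular, the standard tree of every completion is a quotient of $\wh T$.
\item For any completion, $\varphi$ is injective if and only if each $\partial_i\GA(e)$ is closed in $\GA(d_ie)$ in the topology induced by the pro-$\CA$ topology of $G$.
\end{enumerate}
\end{theorem}

The graph $\beta\G$ is very large, so one wants to know all the graphs that can take its place. We call $\D$ a \emph{compactification} of $\G$ if the points of $\G$ are isolated in $\D$.

\begin{theorem}\label{B}
Let $\D$ be a profinite graph containing a connected graph $\G$ as a dense subgraph. The following are equivalent.
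\begin{enumerate}[(a)]
\item Every graph of groups over $\G$ has a completion over $\D$.
\item $\D$ is a compactification, and some graph of groups over $\G$ has a completion over $\D$.
\item $\D$ is a compactification, and the natural map $\wh{\pi_1(\G)}\to\pi_1^{\CA}(\D)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C}
Let $(\GA,\G)$ be a graph of groups with $\G$ infinite, and let $r$ be the rank of $\pi_1(\G)$. The least weight of a compactification of $\G$ that carries a completion is $\max(|\G|,2^r)$. Thus there is a metrisable one if and only if $\G$ is countable and $r$ is finite. If $\G$ is locally finite and $r$ is finite, then the end compactification carries a completion, and it is a quotient of every other compactification that does.
\end{corollary}

For a graph of finite groups one would like the new groups to be finite too. This is the form of Ribes' question treated in \cite[Theorem 1]{AZ}, which asserts that it is possible whenever $(\GA,\G)$ is reduced and $G$ is residually $\CA$. That assertion needs a further hypothesis, and the next theorem identifies it.

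\begin{theorem}\label{D}
For a graph of finite groups $(\GA,\G)$ with fundamental group $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item $(\GA,\G)$ has a completion all of whose groups are finite.
\item $\wh G$ is the fundamental group of some profinite graph of finite $\CA$-groups.
\item $\wh G$ acts on some pro-$\CA$ tree with finite vertex stabilisers.
\item All the groups of $(\wh\GA,\beta\G)$ are finite.
\item For every sequence $(v_n)$ of vertices of $\G$,
\[\sup_U\ \liminf_{n\to\infty}\,|\GA(v_n)U/U|<\infty,\]
where $U$ runs over the normal subgroups of $G$ with $G/U\in\CA$.
\end{enumerate}
These conditions fail for the free product $C_p*C_{p^2}*C_{p^3}*\cdots$, where $C_p\in\CA$, although this group is residually $\CA$ and splits as a reduced graph of finite groups.
\end{theorem}

Condition (e) holds when the vertex groups have bounded order, in particular for virtually free groups. In the free-by-$\CA$ case the Stone--\v Cech compactification is then unavoidable.

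\begin{theorem}\label{E}
Let $(\GA,\G)$ be a reduced graph of finite groups whose fundamental group is free-by-$\CA$. Then $(\wh\GA,\beta\G)$ is its only completion by finite groups, in the sense that the natural map from $\wh T$ to the standard tree of any such completion is an isomorphism.
\end{theorem}

Density of normalisers and subgroup conjugacy separability were proved for finitely generated virtually free groups in \cite{RZ14} and \cite{CZ}, and for all virtually free groups they are Theorems 2 and 4 of \cite{AZ}. With the tree $\wh T$ we recover these statements and go beyond virtually free groups.

\begin{theorem}\label{F}
Let $G$ be a residually finite group acting on a tree with finite vertex stabilisers, let $\wh G$ be its profinite completion, and let $H$ be an infinite finitely generated subgroup. Then $\ol{N_G(H)}=N_{\wh G}(\ol H)$, and any finitely generated subgroup of $G$ whose closure is conjugate to $\ol H$ in $\wh G$ is conjugate to $H$ in $G$. For finite $H$ both statements hold if $G$ is virtually free, and both can fail in general.
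\end{theorem}

For finite $\G$, Theorem \ref{A}(a) is classical \cite[Section 6.5]{Ribes}, and the sufficiency in (c) was observed by Cotton-Barratt \cite{CB}. The model for our construction is the fact that the pro-$\CA$ completion of the free group on a set $X$ is the free pro-$\CA$ group on the space $\beta X$; see \cite{GL}. Profinite completions of graphs without groups are studied in \cite{ACD}, and the relation between ends and the Stone--\v Cech compactification in \cite{KP}. Our use of invariant subtrees in the last section follows \cite{RZ14,CZ}. References to \cite{AZ} are to the arXiv version. The construction given there identifies edges having the same endpoints, so we proceed differently, and no result of \cite{AZ} is used below.

Section 2 collects definitions and the facts that we quote. In Section 3 we compare the fundamental groups of a graph and of its compactifications by means of cocycles. Section 4 contains the main construction and the proofs of Theorems \ref{A} and \ref{B} and Corollary \ref{C}. Theorems \ref{D} and \ref{E} are proved in Section 5, and Theorem \ref{F} in Section 6.

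\section*{Notation}

We fix a prime $p$ such that the cyclic group $C_p$ lies in $\CA$. For a group $G$, let $\U$ be the set of normal subgroups $U$ with $G/U\in\CA$; they define the pro-$\CA$ topology, and $\wh G=\varprojlim_{U\in\U}G/U$. The group $G$ is \emph{free-by-$\CA$} if some member of $\U$ is free. We do not assume that $G\to\wh G$ is injective. An element of $G$ occurring in a formula in $\wh G$ stands for its image, and $\ol X$ is the closure in $\wh G$ of the image of $X\subseteq G$. We identify $\wh G/\ol U$ with $G/U$. Homomorphisms and actions of profinite groups are continuous.

For a set $X$, the Stone--\v Cech compactification $\beta X$ is the profinite space of ultrafilters on $X$. Every map from $X$ to a compact Hausdorff space extends uniquely to a continuous map on $\beta X$. For $Y\subseteq X$ we identify $\beta Y$ with the closure of $Y$. It is the clopen set of ultrafilters containing $Y$, and $\beta Y\cap X=Y$. The weight of an infinite profinite space is the number of its clopen subsets.

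\section{Preliminaries}

We use \cite{Serre} for abstract graphs of groups and \cite{Ribes} for profinite ones.

\begin{df}[Graph]
A \emph{graph} is a set $\G$ with a subset $V(\G)\ne\emptyset$ of vertices and two retractions $d_0,d_1:\G\to V(\G)$. The other elements are the edges. The graph is \emph{profinite} if it is a profinite space and $d_0,d_1$ are continuous. Morphisms are maps commuting with $d_0$ and $d_1$; between profinite graphs they are continuous. A profinite graph is \emph{connected} if its finite quotient graphs are.
\end{df}

The closure of a connected abstract subgraph is connected, and so is the image of a connected profinite graph. A morphism from a connected profinite graph to a profinite graph without edges is constant.

\begin{df}[Pro-$\CA$ tree]\label{tree}
A profinite graph $S$ is a \emph{pro-$\CA$ tree} if, for every prime $q$ with $C_q\in\CA$, the sequence of free profinite $\Z_q$-modules
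\[0\longrightarrow[[\Z_q(S/V(S),*)]]\stackrel{d}{\longrightarrow}[[\Z_qV(S)]]\longrightarrow\Z_q\longrightarrow0\]
is exact. Here $d(e)=d_1e-d_0e$, and each vertex is sent to $1\in\Z_q$.
\end{df}

\begin{prop}[{\cite[Section 2.4 and Theorems 4.1.5, 4.1.8]{Ribes}}]\label{facts}
Let $S$ be a pro-$\CA$ tree.
\begin{enumerate}[(a)]
\item Every closed connected subgraph of $S$ is a pro-$\CA$ tree. Hence $S$ has no circuits, and an element $s\in S$ is determined by $d_0s$ and $d_1s$.
\item If a group $A\in\CA$ acts on $S$, then the set $S^A$ of fixed points is non-empty and is a pro-$\CA$ tree.
\end{enumerate}
\end{prop}

\begin{df}[Graph of groups]
Let $\G$ be a connected graph. We fix a vertex $v_0$ and a maximal subtree $Z$. Then $F=\pi_1(\G)$ is free on elements $t_m$, $m\in\G\setminus Z$, and we put $t_m=1$ for $m\in Z$. A \emph{graph of groups} $(\GA,\G)$ consists of groups $\GA(m)$ and monomorphisms $\partial_i:\GA(m)\to\GA(d_im)$, which are the identity when $m$ is a vertex. It is \emph{reduced} if neither $\partial_i$ is surjective on an edge that is not a loop. Its fundamental group $G$ is the quotient of the free product of $F$ and the vertex groups by the relations
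\[\partial_0(x)=t_m\partial_1(x)t_m^{-1}\qquad(x\in\GA(m),\ m\in\G).\]
We identify $\GA(m)$ with $\partial_0\GA(m)\le G$. The standard tree is $T=\bigsqcup_{m\in\G}G/\GA(m)$. Writing $\tilde m$ for the coset $1\GA(m)$, we have $d_0\tilde m=\widetilde{d_0m}$ and $d_1\tilde m=t_m\widetilde{d_1m}$.
\end{df}

Killing the vertex groups gives a retraction $G\to F$. So $\wh F$ is a subgroup of $\wh G$, and there is a retraction $\rho:\wh G\to\wh F$ whose kernel is the closed normal closure of the vertex groups.

\begin{df}[Universal covering, {\cite[Chapter 3]{Ribes}}]\label{cover}
A \emph{Galois $\CA$-covering} of a profinite graph $\D$ is a quotient map $Y\to K\bs Y=\D$, where $K$ is a pro-$\CA$ group acting freely. A connected $\D$ has a universal one, $\widetilde\D\to\D$, with group $P=\pi_1^{\CA}(\D)$. This means that, given any Galois $\CA$-covering $Y\to\D$ with group $K$ and vertices of $\widetilde\D$ and $Y$ above the same vertex of $\D$, there is a unique pair consisting of a homomorphism $f:P\to K$ and an $f$-equivariant morphism $\widetilde\D\to Y$ over $\D$ taking the first vertex to the second. (If $Y$ is disconnected, one passes to the component of the given vertex.)

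There is a continuous section $j:\D\to\widetilde\D$ with $jd_0=d_0j$. We fix one, and define the continuous map $\chi:\D\to P$ by $d_1j(m)=\chi(m)j(d_1m)$. Then $\widetilde\D=P\times\D$, with
\[d_0(x,m)=(x,d_0m),\qquad d_1(x,m)=(x\chi(m),d_1m).\]
\end{df}

\begin{df}[Profinite graph of groups, {\cite[Chapter 6]{Ribes}}]
A \emph{profinite graph of pro-$\CA$ groups} $(\HA,\D)$ is a continuous surjection $\HA\to\D$ from a profinite space to a connected profinite graph, whose fibres $\HA(m)$ are pro-$\CA$ groups with jointly continuous operations. It comes with continuous maps $\partial_0,\partial_1:\HA\to\HA$ that restrict to monomorphisms $\HA(m)\to\HA(d_im)$ and to the identity over vertices.

A \emph{specialisation} in a pro-$\CA$ group $K$ is a pair $(\alpha,\alpha')$, where $\alpha:\HA\to K$ is continuous and a homomorphism on each fibre, $\alpha':P\to K$ is a homomorphism, and
\begin{equation}\label{spec}
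\alpha(x)=\alpha(\partial_0x)=\alpha'(\chi(m))\,\alpha(\partial_1x)\,\alpha'(\chi(m))^{-1}\qquad(x\in\HA(m),\ m\in\D).
\end{equation}
The fundamental group $\Pi=\Pi_1^{\CA}(\HA,\D)$ is the target of the universal specialisation $(\nu,\nu')$. The graph of groups is \emph{injective} if $\nu$ is injective on each fibre. The \emph{standard tree} $S$ is the quotient of $\Pi\times\D$ in which $[h,m]=[h',m]$ when $h^{-1}h'\in\nu\HA(m)$, with
\[d_0[h,m]=[h,d_0m],\qquad d_1[h,m]=[h\nu'(\chi(m)),d_1m].\]
\end{df}

The graph $S$ is a pro-$\CA$ tree \cite[Corollary 6.3.6]{Ribes}. The group $\Pi$ acts on it with quotient $\D$, and the stabiliser of $[1,m]$ is $\nu\HA(m)$.

\section{Admissible compactifications of a graph}

This section concerns graphs without groups. We translate condition (c) of Theorem \ref{B} into a statement about cocycles, and use it to find compactifications satisfying that condition.

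\begin{df}[Cocycle]
Let $K$ be a group. A \emph{$K$-cocycle} on a graph is a map $c$ from the graph to $K$ that is trivial on vertices. For a $K$-valued map $g$ on the vertices, put
\[(g\cdot c)(m)=g(d_0m)\,c(m)\,g(d_1m)^{-1}.\]
The cocycles $c$ and $g\cdot c$ are called \emph{equivalent} if $g(v_0)=1$. The set of equivalence classes is denoted by $H^1(-,K)$. On a profinite graph, $c$ and $g$ are required to be continuous.
\end{df}

On a connected abstract graph $\G$, every cocycle can be written uniquely as
\begin{equation}\label{normal}
c=g_c\cdot(f_c\circ t),\qquad f_c\in\Hom(F,K),\quad g_c(v_0)=1.
\end{equation}
Indeed, $g_c$ is determined by the equations $c(e)=g_c(d_0e)g_c(d_1e)^{-1}$ for $e\in Z$, and the remaining edges determine $f_c$. Thus $H^1(\G,K)=\Hom(F,K)$. The profinite counterpart is as follows.

\begin{lemma}\label{cocycle}
Let $\D$ be a connected profinite graph and $K\in\CA$. Every continuous $K$-cocycle on $\D$ can be written uniquely as $g\cdot(f\circ\chi)$, with $f\in\Hom(P,K)$, $g$ continuous and $g(v_0)=1$. Thus $H^1(\D,K)=\Hom(P,K)$.
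\end{lemma}

\begin{proof}
A continuous cocycle $c$ makes $K\times\D$ a Galois covering of $\D$, with $d_0(k,m)=(k,d_0m)$ and $d_1(k,m)=(kc(m),d_1m)$. A continuous $f$-equivariant map $P\times\D\to K\times\D$ over $\D$ has the form $(x,m)\mapsto(f(x)g(m)^{-1},m)$ with $g$ continuous. It commutes with $d_0$ and $d_1$ exactly when $g=gd_0$ and $c=g\cdot(f\circ\chi)$. It takes $(1,v_0)$ to $(1,v_0)$ exactly when $g(v_0)=1$. So the lemma restates the universal property of Definition \ref{cover}.
\end{proof}

Now let $\G$ be a connected dense subgraph of a profinite graph $\D$. Then $\D$ is connected, and $V(\G)=d_0(\G)$ is dense in $V(\D)$. Applying \eqref{normal} to the restriction of $\chi$, we obtain a map $g:V(\G)\to P$ and a homomorphism $\theta:F\to P$ with
\begin{equation}\label{theta}
\chi(m)=g(d_0m)\,\theta(t_m)\,g(d_1m)^{-1}\qquad(m\in\G).
\end{equation}
The extension $\theta:\wh F\to P$ is the natural map of Theorem \ref{B}(c). We call $\D$ \emph{admissible} if it is an isomorphism. By the next lemma this does not depend on the choice of $j$.

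\begin{lemma}\label{restriction}
$\D$ is admissible if and only if the restriction map $H^1(\D,K)\to H^1(\G,K)$ is bijective for all $K\in\CA$. This is the case if, for all $K\in\CA$,
\begin{enumerate}[(i)]
\item every $K$-cocycle on $\G$ that is trivial on $Z$ extends continuously to $\D$, and
\item whenever a $K$-cocycle $c$ on $\G$ extends continuously to $\D$, the map $g_c$ extends continuously to $V(\D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{cocycle} and \eqref{theta}, restriction is the map $\Hom(P,K)\to\Hom(\wh F,K)$, $f\mapsto f\theta$. If this is bijective for all $K\in\CA$, then it is bijective for all pro-$\CA$ groups $K$, by taking inverse limits. Hence $\theta$ is an isomorphism. The converse is clear.

Condition (i) gives surjectivity of restriction. By (ii), every continuous cocycle is equivalent on $\D$ to one that is trivial on $Z$. If two such cocycles have equivalent restrictions, then the restrictions are equal by \eqref{normal}, and so the cocycles are equal by density. This gives injectivity.
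\end{proof}

We produce compactifications by Stone duality. Let $\BA$ be a Boolean algebra of subsets of $\G$ that contains the singletons and is stable under $d_0^{-1}$ and $d_1^{-1}$. Its Stone space $\G_\BA$ contains $\G$ as a dense set of isolated points, and a map from $\G$ to a finite set extends continuously to $\G_\BA$ exactly when its fibres lie in $\BA$. The incidence maps extend and make $\G_\BA$ a compactification of $\G$, whose vertex set is the closure of $V(\G)$.

The algebra of all subsets gives $\beta\G$. If $\G$ is locally finite, let $\mathcal E$ be the algebra of sets $X$ that differ from both $d_0^{-1}(X)$ and $d_1^{-1}(X)$ by finite sets. Then $\G_{\mathcal E}$ is the end compactification; its new points are the ends of $\G$, and they are all vertices.

\begin{prop}\label{sizes}
Let $\G$ be a connected graph and $r$ the rank of $F$.
\begin{enumerate}[(a)]
\item $\beta\G$ is admissible.
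\item If $\G$ is infinite, the least weight of an admissible compactification is $\kappa=\max(|\G|,2^r)$.
\item If $\G$ is locally finite and $r$ is finite, then $\G_{\mathcal E}$ is admissible, and the identity of $\G$ extends to an epimorphism from any admissible compactification onto $\G_{\mathcal E}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Conditions (i) and (ii) of Lemma \ref{restriction} hold because every map to a finite set extends.

(b) An admissible compactification has at least $|\G|$ clopen subsets. It also has at least $|\Hom(F,C_p)|\ge2^r$ continuous maps to $C_p$. So its weight is at least $\kappa$.

Conversely, let $\BA_0$ be generated by the singletons and the subsets of $\G\setminus Z$. Let $\BA_{n+1}$ be generated by $\BA_n$, the sets $d_i^{-1}(X)$ with $X\in\BA_n$, and the fibres of the maps $g_cd_0$, where $c$ runs over the cocycles with values in a group in $\CA$ and with fibres in $\BA_n$. Since there are only countably many finite groups up to isomorphism, $|\BA_n|\le\kappa$ for all $n$. For $\BA=\bigcup_n\BA_n$, the graph $\G_\BA$ has weight at most $\kappa$ and satisfies (i) and (ii).

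(c) A map $f$ from $\G$ to a finite set extends to $\G_{\mathcal E}$ exactly when $f=fd_0=fd_1$ outside a finite set. So the cocycles that extend are those with finite support. As $\G\setminus Z$ is finite, (i) holds. If $c$ has finite support, then $g_cd_0=g_cd_1$ outside a finite set, so (ii) holds.

Let $\D$ be an admissible compactification. It remains to show that each $X\in\mathcal E$ is the trace on $\G$ of a clopen subset of $\D$. We may assume $v_0\notin X$. Let $h:V(\G)\to C_p$ be equal to a fixed generator on the vertices in $X$ and to $1$ on the others. The cocycle $h\cdot1$ has finite support, so it extends continuously to $\D$. By Lemma \ref{restriction} the extension is $h'\cdot1$, with $h'$ continuous and $h'(v_0)=1$. Since $\G$ is connected, $h'$ extends $h$. Hence $d_0^{-1}(X)$ is the trace of a clopen set, and $X$ differs from it by finitely many isolated points.
\end{proof}

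\section{The pro-$\CA$ completions of a graph of groups}

Throughout this section $(\GA,\G)$ is an arbitrary graph of groups, with fundamental group $G$ and standard tree $T$. We begin with the construction. The group over a new point of $\D$ will be generated by the limits of elements of nearby vertex and edge groups.

\begin{theo}\label{construction}
$(\GA,\G)$ has a completion over every admissible compactification $\D$ of $\G$.
\end{theo}

\begin{proof}
Use $\theta$ to identify $P$ with $\wh F\le\wh G$. With $g$ as in \eqref{theta}, put $g_m=g(d_0m)$ for $m\in\G$, so that $\chi(m)=g_mt_mg_{d_1m}^{-1}$. Put $A(m)=g_m\ol{\GA(m)}g_m^{-1}\le\wh G$. Since $\GA(m)\le\GA(d_0m)$ and $t_m^{-1}\GA(m)t_m\le\GA(d_1m)$, we have
\begin{equation}\label{incl}
A(m)\le A(d_0m),\qquad \chi(m)^{-1}A(m)\chi(m)\le A(d_1m).
\end{equation}

\emph{Step 1: the graph of groups.} Let $X$ be the closure in $\wh G\times\D$ of
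\[X_0=\{(g_mxg_m^{-1},m)\mid m\in\G,\ x\in\GA(m)\}.\]
For $y\in\D$, let $X(y)=\{h\mid(h,y)\in X\}$, and let $\HA(y)$ be the closed subgroup of $\wh G$ generated by $X(y)$. As the points of $\G$ are isolated, $\HA(m)=X(m)=A(m)$ for $m\in\G$. Put $\HA=\{(h,y)\mid h\in\HA(y)\}$.

We claim that $\HA$ is closed in $\wh G\times\D$. If $h\notin\HA(y)$, choose an open subgroup $W\ge\HA(y)$ with $h\notin W$. The set $O=\{y'\mid X(y')\subseteq W\}$ contains $y$. It is open, because its complement is the projection of the compact set $X\setminus(W\times\D)$. So $(\wh G\setminus W)\times O$ is a neighbourhood of $(h,y)$ that misses $\HA$.

Define continuous self-maps of $\wh G\times\D$ by
\[\partial_0(h,y)=(h,d_0y),\qquad\partial_1(h,y)=(\chi(y)^{-1}h\chi(y),d_1y).\]
By \eqref{incl} they take $X_0$ into $X$, and hence they preserve $X$. They are continuous monomorphisms on the fibres, so they also preserve $\HA$, and they are the identity over vertices. Thus $(\HA,\D)$ is a profinite graph of pro-$\CA$ groups.

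\emph{Step 2: its fundamental group.} The projection $\nu:\HA\to\wh G$ and the inclusion $\nu':P\to\wh G$ form a specialisation, and $\nu$ is injective on fibres. We show that this specialisation is universal. Let $(\alpha,\alpha')$ be a specialisation in a pro-$\CA$ group $K$. Define $\delta$ to be $\alpha'$ on $F$, and on a vertex group put
\[\delta(x)=\alpha'(g_v)^{-1}\,\alpha(g_vxg_v^{-1},v)\,\alpha'(g_v)\qquad(x\in\GA(v)).\]
Let $m\in\G$, $u=d_0m$, $w=d_1m$, $x\in\GA(m)$ and $a=(g_mxg_m^{-1},m)$. Then
\[\partial_0a=(g_u\partial_0(x)g_u^{-1},u),\qquad\partial_1a=(g_w\partial_1(x)g_w^{-1},w).\]
So \eqref{spec} reads
\begin{equation}\label{check}
\alpha(a)=\alpha'(g_u)\,\delta(\partial_0x)\,\alpha'(g_u)^{-1}=\alpha'(g_ut_m)\,\delta(\partial_1x)\,\alpha'(g_ut_m)^{-1}.
\end{equation}
The second equality shows that $\delta$ respects the defining relations of $G$. Hence it defines a homomorphism $\delta:\wh G\to K$, and $\delta\nu'=\alpha'$ because $F$ is dense in $P$. The first equality in \eqref{check} now says that $\delta\nu=\alpha$ on $X_0$. By continuity this holds on $X$, and so on each group $\HA(y)$. Finally, $\delta$ is unique because $\wh F$ and the groups $A(v)$ generate $\wh G$ topologically. Therefore $\Pi_1^{\CA}(\HA,\D)=\wh G$, and $(\HA,\D)$ is injective.

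\emph{Step 3: the trees.} The stabiliser of $[g_m^{-1},m]$ is $g_m^{-1}A(m)g_m=\ol{\GA(m)}$. So
\[\varphi(h\tilde m)=[hg_m^{-1},m]\qquad(h\in G,\ m\in\G)\]
is a well-defined equivariant map with the required stabilisers, and it induces the inclusion of $\G$ in $\D$. It commutes with $d_0$ because $g_m=g_{d_0m}$, and with $d_1$ because $g_m^{-1}\chi(m)=t_mg_{d_1m}^{-1}$.
\end{proof}

We turn to the converse, in which the points of $\G$ are not assumed to be isolated.

\begin{prop}\label{necessary}
If $(\GA,\G)$ has a completion $(\HA,\D)$, then $\D$ is admissible.
\end{prop}

\begin{proof}
Let $(\nu,\nu')$ be the universal specialisation in $\wh G$, and write $\varphi(\tilde m)=[a_m,m]$. Then $a_m\nu\HA(m)a_m^{-1}=\ol{\GA(m)}$ for $m\in\G$. Put $\sigma=\rho\nu':P\to\wh F$.

The trivial map $\HA\to P$ and the identity of $P$ form a specialisation. So there is a homomorphism $\tau:\wh G\to P$ with $\tau\nu$ trivial and $\tau\nu'=\mathrm{id}$. It kills the groups $\GA(v)$, so $\tau=\tau\rho$. Hence $\tau\sigma=\mathrm{id}$, and $\sigma$ is injective.

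As $\varphi$ commutes with the incidence maps, for $m\in\G$ we have
\[[a_m,d_0m]=[a_{d_0m},d_0m],\qquad[a_m\nu'(\chi(m)),d_1m]=[t_ma_{d_1m},d_1m].\]
Since $\rho$ kills $\nu\HA(v)$ for $v\in V(\G)$, it follows that $\rho(a_{d_0m})\,\sigma(\chi(m))=t_m\,\rho(a_{d_1m})$. Substituting \eqref{theta} and putting $k(v)=\rho(a_v)\sigma(g(v))$, we get
\[t_m=k(d_0m)\,\sigma\theta(t_m)\,k(d_1m)^{-1}.\]
Taking $m\in Z$ shows that $k$ is constant. So $\sigma\theta$ is an inner automorphism of $\wh F$. In particular $\sigma$ is surjective, hence an isomorphism, and then so is $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{necessary} gives (b)$\Rightarrow$(c), and Theorem \ref{construction} gives (c)$\Rightarrow$(a). For (a)$\Rightarrow$(b) we must show that each $m\in\G$ is isolated.

Put $\GA(m')=1$ if $m\in\{m',d_0m',d_1m'\}$ and $\GA(m')=C_p$ otherwise, with inclusions as boundary maps. Let $\lambda:\wh G\to C_p$ be trivial on $F$ and the identity on each copy of $C_p$. Take a completion $(\HA,\D)$. The set $O=\{y\in\D\mid\lambda\nu\HA(y)=1\}$ is open, since its complement is the image of a compact subset of $\HA$. Moreover $O\cap\G=\{m'\mid\GA(m')=1\}$.

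If $m$ is an edge, then $O\cap\G=\{m\}$. If $m$ is a vertex, the open set $O'=d_0^{-1}(O)\cap d_1^{-1}(O)$ meets $\G$ in $m$ and the loops at $m$. Since $\D$ is admissible, a $C_p$-cocycle on $\G$ that is non-trivial on all these loops is equivalent to the restriction of a continuous cocycle $c$. Equivalent $C_p$-cocycles agree on loops, so $O'\cap c^{-1}(1)$ meets $\G$ only in $m$. In both cases an open set meets the dense set $\G$ in $m$ alone, and therefore equals $\{m\}$.
\end{proof}

Corollary \ref{C} follows from Theorem \ref{B} and Proposition \ref{sizes}.

\begin{proof}[Proof of Theorem \ref{A}]
(a) Apply Theorem \ref{construction} to $\D=\beta\G$, which is admissible by Proposition \ref{sizes}(a). We write $\wh\GA$ for the resulting $\HA$, and keep the other notation of that proof.

(b) Let $\psi:T\to Y$ be a $G$-equivariant map to a profinite $\wh G$-space. Extend $m\mapsto g_m\psi(\tilde m)$ to a continuous map $f:\beta\G\to Y$. The closed set $\{(h,y)\mid hf(y)=f(y)\}$ contains $X_0$, and hence $X$. So $\wh\GA(y)$ fixes $f(y)$ for every $y$, and $\Psi[h,y]=hf(y)$ defines a continuous equivariant map $\wh T\to Y$ with $\Psi\varphi=\psi$. Since $\varphi(T)$ is dense, $\Psi$ is unique, and it is a morphism of graphs if $\psi$ is. It is surjective if $\psi$ has dense image, as happens for any completion.

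(c) The condition says that $G_e$ is closed in $G_v$ for each edge $e$ of $T$ and each endpoint $v$ of $e$. The stabiliser of $\varphi(e)$ in $G$ is the closure of $G_e$ in $G$. So the condition is necessary.

Suppose it holds. The map $\varphi$ takes edges to edges. Let $e,e'$ be edges at a vertex $v$ with $\varphi(e)=\varphi(e')$. As $\varphi(e)$ is not a loop, $v=d_ie=d_ie'$ for the same $i$. The two edges have the same image in $\G$, so $e'=he$ for some $h\in G$. Then $h\in G_v$, and $h$ fixes $\varphi(e)$. Hence $h\in G_e$ and $e'=e$. Thus $\varphi$ takes paths without backtracking to paths without backtracking. Since $S$ has no circuits, $\varphi$ is injective.
\end{proof}

\begin{obs}
By (b), $\wh T$ depends only on the action of $G$ on $T$. Moreover, a homomorphism $G\to G'$ and an equivariant morphism of trees $T\to T'$ induce a morphism $\wh T\to\wh{T'}$. So the construction is functorial.
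\end{obs}

The following description of $\wh T$ modulo an open normal subgroup will be used in the next two sections.

\begin{lemma}\label{modU}
Let $U\in\U$.
\begin{enumerate}[(a)]
\item For each $y\in\beta\G$ there is a set $M\in y$ such that, for all $m\in M$, the images of $\wh\GA(y)$ and $\GA(m)$ in $G/U$ are conjugate.
\item $\ol U\bs\wh T=\beta(U\bs T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The finite group $G/U$ has finitely many subgroups. So the image of $A(m)$ is one and the same subgroup $B$ for all $m$ in some $M\in y$. The image of $X$ in $G/U\times\beta\G$ is the closure of the image of $X_0$, and over the clopen set $\beta M$ it is therefore $B\times\beta M$. Hence $X(y)$ and $\wh\GA(y)$ both have image $B$.

(b) The finite group $G/U$ acts on $\beta(U\bs T)$, so Theorem \ref{A}(b) gives a morphism $\ol U\bs\wh T\to\beta(U\bs T)$. The map $U\bs T\to\ol U\bs\wh T$ extends to a morphism in the other direction. Both composites are the identity on dense subsets.
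\end{proof}

\section{Completions by finite groups}

In this section all the groups $\GA(m)$ are finite. If $G$ is residually $\CA$, then in any completion $\HA(m)\cong\GA(m)$ for $m\in\G$, and $\varphi$ is injective by Theorem \ref{A}(c). The remaining issue is whether the groups over the new points can be finite.

\begin{proof}[Proof of the equivalences in Theorem \ref{D}]
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear, and for (b)$\Rightarrow$(c) one takes the standard tree.

(c)$\Rightarrow$(d). Let $\wh G$ act on a pro-$\CA$ tree $Y$ with finite vertex stabilisers. By Proposition \ref{facts}(b), each $\ol{\GA(m)}$ fixes a vertex $y_m$ of $Y$. The $G$-map $T\to V(Y)$ given by $h\tilde m\mapsto hy_m$ extends equivariantly to $\wh T$. So every stabiliser in $\wh T$ lies in a vertex stabiliser of $Y$, and is finite.

(d)$\Rightarrow$(e). Given $(v_n)$, choose an ultrafilter $y$ containing all the sets $\{v_n\mid n\ge k\}$. For $U\in\U$, the set $M$ of Lemma \ref{modU}(a) contains $v_n$ for infinitely many $n$. Hence $\liminf_n|\GA(v_n)U/U|\le|\wh\GA(y)|$.

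(e)$\Rightarrow$(d). Suppose some $\wh\GA(y)$ is infinite. Replacing $y$ by $d_0y$, we may assume that $V(\G)\in y$. For each $k$, choose $U_k\in\U$ such that the image of $\wh\GA(y)$ in $G/U_k$ has order at least $k$, and let $M_k\in y$ be given by Lemma \ref{modU}(a). Pick $v_n\in V(\G)\cap M_1\cap\dots\cap M_n$. Then $|\GA(v_n)U_k/U_k|\ge k$ for all $n\ge k$, so (e) fails.
\end{proof}

For free products the criterion can be read from the factors.

\begin{cor}\label{free}
Suppose that the edge groups are trivial. Then the conditions of Theorem \ref{D} fail if and only if there is an infinite pro-$\CA$ group each of whose finite continuous quotients is a quotient of some vertex group.
\end{cor}

\begin{proof}
If (d) fails, then $\wh\GA(y)$ is infinite for some vertex $y$, and it is such a group by Lemma \ref{modU}(a).

Conversely, from such a group we obtain inductively a chain of epimorphisms $K_1\leftarrow K_2\leftarrow\cdots$ of groups in $\CA$ and epimorphisms $\GA(v_n)\to K_n$, with $|K_{n+1}|>|\GA(v_n)|$. The vertices $v_n$ are then distinct. As $G$ is the free product of $F$ and the vertex groups, for each $k$ there is a homomorphism $G\to K_k$ that restricts to $\GA(v_n)\to K_n\to K_k$ for all $n\ge k$. Its kernel $U_k$ satisfies $\liminf_n|\GA(v_n)U_k/U_k|=|K_k|\ge k$, so (e) fails.
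\end{proof}

\begin{ex}
The group $G=C_p*C_{p^2}*\cdots$ is the fundamental group of a reduced ray of finite groups with trivial edge groups. It is residually a finite $p$-group, being a free product of such groups \cite{Gru}, and so it is residually $\CA$. Corollary \ref{free} applies with the infinite group $\Z_p$. Therefore $\wh G$ is not the fundamental group of any profinite graph of finite $\CA$-groups. This completes the proof of Theorem \ref{D}.
\end{ex}

Condition (e) does not force the orders of the vertex groups to be bounded; see Example \ref{failure}.

\begin{proof}[Proof of Theorem \ref{E}]
Let $\Phi\in\U$ be free. Each $\GA(m)$ embeds in $G/U$ for every $U\in\U$ contained in $\Phi$. By Lemma \ref{modU}(a), the function $o(y)=|\wh\GA(y)|$ is therefore the continuous extension to $\beta\G$ of the bounded function $m\mapsto|\GA(m)|$. In particular the groups $\wh\GA(y)$ are finite. For $i=0,1$ we have
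\begin{equation}\label{red}
o(y)=o(d_iy)\ \Longrightarrow\ d_0y=d_1y.
\end{equation}
Indeed, this holds on $\G$ because $(\GA,\G)$ is reduced. It passes to $\beta\G$ because the hypothesis defines a clopen set and the conclusion a closed set.

Let $s$ be a vertex of $\wh T$ with stabiliser $A$. We claim that every vertex fixed by $A$ lies in $\wh Gs$. By Proposition \ref{facts}(b), the image $Y$ of $\wh T^A$ in $\beta\G$ is connected, and $o\ge|A|$ on $Y$. If $y\in Y$ and $o(d_iy)=|A|$ for some $i$, then $o(y)=|A|$, and so $d_0y=d_1y$ by \eqref{red}. Thus the function recording whether $o(d_0y)=|A|$ is a morphism from $Y$ to a graph with two vertices and no edges. It is constant, and the equality holds at the image of $s$, so it holds throughout $Y$. Therefore $d_0=d_1$ on $Y$. Then $d_0:Y\to V(Y)$ is also a morphism to a graph without edges, so $Y$ has only one vertex. This proves the claim.

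Now let $S$ be the standard tree of a completion by finite groups, and let $\Psi:\wh T\to S$ be the epimorphism of Theorem \ref{A}(b). The stabiliser $B$ of $\Psi(s)$ is finite and contains $A$. It fixes a vertex of $\wh T$, which lies in $\wh Gs$ by the claim. So $|B|\le|A|$ and $B=A$. Thus $\Psi$ preserves the stabiliser of every vertex.

If $s'$ is a vertex with $\Psi(s')=\Psi(s)$, then its stabiliser is $A$ as well. By the claim $s'=hs$ for some $h\in\wh G$, and then $h\in B=A$, so $s'=s$. Hence $\Psi$ is injective on vertices. By Proposition \ref{facts}(a) it is injective, and so it is an isomorphism.
\end{proof}

\section{Normalisers and conjugacy of subgroups}

In this section $G$ is a residually $\CA$ group acting, without inversions, on a tree $T$ with finite edge stabilisers. Then $T$ is the standard tree of the quotient graph of groups. By Theorem \ref{A} we may regard $G$ as a subgroup of $\wh G$ and $T$ as a subgraph of $\wh T$. For subgroups $H,L\le G$ put
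\[\Tr(H,L)=\{g\in G\mid gHg^{-1}\le L\},\qquad\wh\Tr(H,L)=\{\gamma\in\wh G\mid\gamma H\gamma^{-1}\le\ol L\}.\]
We shall show that the first set is usually dense in the second, which treats normalisers and conjugacy together. For free-by-$\CA$ groups and cyclic $H$, compare \cite{RZ16}.

If $L=\langle l_1,\dots,l_n\rangle$, choose a vertex $v$ and let $D_0$ be the finite subtree spanned by $v,l_1v,\dots,l_nv$. Then $D=LD_0$ is a subtree of $T$, and its closure $\ol D=\ol LD_0$ is an $\ol L$-invariant pro-$\CA$ tree.

\begin{lemma}\label{edge}
If $\gamma\in\wh G$ takes some edge $e$ of $T$ into $T$, then $\gamma\in G$.
\end{lemma}

\begin{proof}
The edges $e$ and $\gamma e$ have the same image in $\beta\G$, hence in $\G$. So $\gamma e=ge$ for some $g\in G$, and $g^{-1}\gamma\in\ol{G_e}=G_e$.
\end{proof}

\begin{lemma}\label{axis}
Suppose that $h\in G$ fixes no vertex of $T$. Then every closed connected $\langle h\rangle$-invariant subgraph $Y$ of $\wh T$ contains an edge of $T$.
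\end{lemma}

\begin{proof}
Let $v$ be a vertex on the axis of $h$, let $e$ be an edge of the path $[v,hv]$, and suppose that $e\notin Y$. Put $B=\ol{\langle h\rangle}$. The orbit $Be$ is disjoint from $Y$, from $V(\wh T)$, and from the finitely many other $B$-orbits meeting $[v,hv]$. All these sets are closed and $B$-invariant, so some $B$-invariant clopen set containing $Be$ misses them. Its characteristic function defines a continuous $B$-invariant linear form $\lambda$ on $[[\Z_p(\wh T/V(\wh T),*)]]$.

For vertices $x,x'$, let $z(x,x')$ be the unique element of this module with $d\,z(x,x')=x'-x$ (Definition \ref{tree}). For a vertex $y$ of $Y$,
\[z(v,hv)=z(v,y)+z(y,hy)-h\,z(v,y).\]
Since $Y$ is a pro-$\CA$ tree, $z(y,hy)$ lies in the closed span of the edges of $Y$. Hence $\lambda z(v,hv)=0$.

On the other hand, $z(v,hv)$ is the signed sum of the edges of $[v,hv]$. If $be$ is one of them, with $b\in B$, then $b\in G$ by Lemma \ref{edge}. As $b$ commutes with $h$, it preserves the axis and its direction, so $be$ has the same sign as $e$. Thus $\lambda z(v,hv)$ is a non-zero integer, a contradiction.
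\end{proof}

\begin{lemma}\label{fixed}
Let $H\le G$ be finite, and suppose that $U\in\U$ meets $G_v$ trivially for every vertex $v\in T^H$. Let $Y$ be the image of $T^H$ in $\Lambda=U\bs T$. Then the image of $\wh T^H$ in $\ol U\bs\wh T=\beta\Lambda$ lies in $\beta Y$.
\end{lemma}

\begin{proof}
First, $(\beta\Lambda)^H\subseteq\beta(\Lambda^H)$. Indeed, let $R$ be a set of representatives of the $H$-orbits in $\Lambda$. The finitely many translates $aR$, $a\in H$, cover $\Lambda$. An $H$-invariant ultrafilter contains one of them, hence all of them, and their intersection is $\Lambda^H$.

Next, consider an edge of $\Lambda^H$ with an endpoint in $Y$. Lift it to an edge $e$ of $T$ with an endpoint $v=d_ie\in T^H$. For $a\in H$ we have $ae=ue$ with $u\in U$. Applying $d_i$ gives $uv=v$, so $u=1$. Thus $e\in T^H$, and the given edge lies in $Y$.

It follows that $\beta(\Lambda^H)$ is the disjoint union of the clopen sets $\beta Y$ and $\beta(\Lambda^H\setminus Y)$, both stable under $d_0$ and $d_1$. The graph $\wh T^H$ is connected and contains $T^H\ne\emptyset$, so its image lies in $\beta Y$.
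\end{proof}

\begin{theo}\label{transporter}
Let $L$ be a finitely generated subgroup that is closed in the pro-$\CA$ topology of $G$, and let $H\le G$. Then $\wh\Tr(H,L)=\ol{\Tr(H,L)}$ in each of the following cases:
\begin{enumerate}[(i)]
\item $H$ contains an element that fixes no vertex of $T$;
\item $H$ and the vertex stabilisers of $T$ are finite, and some $U_0\in\U$ meets trivially every finite subgroup of $G$ containing $H$.
\end{enumerate}
\end{theo}

\begin{proof}
The inclusion $\supseteq$ is clear, and both sides are invariant under left multiplication by $\ol L$. Let $\gamma\in\wh\Tr(H,L)$.

(i) The pro-$\CA$ tree $\gamma^{-1}\ol D$ is $H$-invariant, so it contains an edge $e$ of $T$ by Lemma \ref{axis}. Thus $\gamma e=le'$ with $l\in\ol L$ and $e'\in D_0$. By Lemma \ref{edge}, $g=l^{-1}\gamma$ lies in $G$. Then $gHg^{-1}\le G\cap\ol L=L$, and $\gamma=lg\in\ol{\Tr(H,L)}$.

(ii) The finite group $\gamma H\gamma^{-1}$ fixes a vertex of $\ol D$. Multiplying $\gamma$ on the left by an element of $\ol L$, we may assume that this is a vertex $w\in D_0$. Then $\gamma H\gamma^{-1}\le G_w\cap\ol L\le L$, and $\gamma^{-1}w\in\wh T^H$.

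Let $U\in\U$ with $U\le U_0$, and choose $g\in G\cap\gamma\ol U$. The image of $\gamma^{-1}w$ in $\beta(U\bs T)$ is the point $Ug^{-1}w$ of $U\bs T$. By Lemma \ref{fixed} it lies in the image of $T^H$. So, changing $g$ within its coset, we may assume that $g^{-1}w\in T^H$. Then $gHg^{-1}\le G_w$ and $G_w\cap U=1$. For $a\in H$, the elements $gag^{-1}$ and $\gamma a\gamma^{-1}$ of $G_w$ are congruent modulo $\ol U$, and hence equal. Therefore $g\in\Tr(H,L)\cap\gamma\ol U$. As $U$ can be arbitrarily small, the result follows.
\end{proof}

From now on $\CA$ is the class of all finite groups. In this case the hypothesis that $L$ be closed is automatic when the vertex stabilisers are finite.

\begin{lemma}\label{lerf}
If the vertex stabilisers of $T$ are finite, then every finitely generated subgroup $L$ of $G$ is closed in the profinite topology.
\end{lemma}

\begin{proof}
Choose $U\in\U$ meeting trivially the stabilisers of the vertices of $D_0$, and hence of $D$. Let $N$ be the normal subgroup of $U$ generated by all the groups $U_v$, $v\in V(T)$. Then $N\bs T$ is a tree on which $U/N$ acts freely, so $U/N$ is free \cite[Section I.5.4]{Serre}. The map $D\to N\bs T$ is locally injective, since $N_v=1$ for $v\in V(D)$, and so it is injective. As $M=L\cap U$ acts freely on $D$, we get $M\cap N=1$.

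By M.~Hall's theorem \cite{Hall}, the finitely generated group $MN/N\cong M$ is a free factor of a subgroup of finite index in $U/N$. So it is closed in $U/N$, and $\wh M\to\wh{U/N}$ is injective. The latter map factors through the surjection $\wh M\to\ol M\le\ol U=\wh U$. Hence $\ol M\to\wh{U/N}$ is injective, and $\ol M\cap N=1$. Now $G\cap\ol M\le MN$, whence $G\cap\ol M=M$. So $M$ is closed, and so is $L$, a finite union of its cosets.
\end{proof}

\begin{proof}[Proof of the positive statements in Theorem \ref{F}]
An infinite finitely generated subgroup $H$ fixes no vertex, so it contains an element fixing no vertex \cite[Section I.6.5]{Serre}. Thus case (i) of Theorem \ref{transporter} applies. If $H$ is finite and $G$ is virtually free, case (ii) applies, with $U_0$ a free normal subgroup of finite index. (Every virtually free group acts on a tree with finite stabilisers \cite{Scott}.) By Lemma \ref{lerf}, finitely generated subgroups are closed.

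Let $L$ be finitely generated with $\ol L$ conjugate to $\ol H$. Then $\wh\Tr(H,L)\ne\emptyset$, so there is $g\in\Tr(H,L)$. For any such $g$, the images of $gHg^{-1}\le L$ in each finite quotient have the same order, and so coincide. Both subgroups being closed, $gHg^{-1}=L$. Taking $L=H$ shows that $\Tr(H,H)=N_G(H)$. Hence
\[N_{\wh G}(\ol H)\subseteq\wh\Tr(H,H)=\ol{N_G(H)},\]
and the opposite inclusion is clear.
\end{proof}

The following example completes the proof of Theorem \ref{F}.

\begin{ex}\label{failure}
Let $Q=\Alt(4)$, let $W=\{1,a,b,ab\}$ be its Klein four-subgroup, and let $c\in Q$ satisfy $cac^{-1}=b$. Choose a homomorphism $\epsilon:W\to\Alt(5)$ with kernel $\langle a\rangle$. For $n\ge5$ put $R_n=Q\times\Alt(n)$, and embed $W$ in $R_n$ by $x\mapsto(x,\epsilon(x))$. Let $G$ be the free product of all the $R_n$ amalgamating $W$. It is the fundamental group of a reduced ray of finite groups.

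Let $G_k$ be the subgroup generated by $R_5,\dots,R_k$. The projections $R_n\to Q$ for $n>k$ define a homomorphism from $G$ to the virtually free group $G_k*_WQ$ that is injective on $G_k$. So $G$ is residually finite.

The second projections define a homomorphism $G\to\bigcup_n\Alt(n)$ that kills $a$, but neither $b$ nor $ab$. Hence $\langle a\rangle$ and $\langle b\rangle$ are not conjugate in $G$, and $N_G(W)$ centralises $a$.

Let $\gamma\in\wh G$ be a cluster point of the elements $c_n=(c,1)\in R_n$. In any finite quotient of $G$, the simple group $\Alt(n)\le R_n$ has trivial image for all large $n$, and then $c_n$ acts on the image of $W$ as $c$ does. So $\gamma$ normalises $W$ and $\gamma a\gamma^{-1}=b$. Thus $\langle a\rangle$ and $\langle b\rangle$ are conjugate in $\wh G$, and $\gamma\in N_{\wh G}(W)\setminus\ol{N_G(W)}$.

Finally, for each $U\in\U$ we have $|R_nU/U|\le12$ for all large $n$. So this graph of groups satisfies the conditions of Theorem \ref{D}, although its vertex groups have unbounded order.
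\end{ex}

\end{document}
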